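\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Breaking time of noisy quantum lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

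\begin{abstract}
We determine how much decoherence is needed for an extended quantum system to
follow classical mechanics. The system is a $d$-dimensional lattice of anharmonic
oscillators with finite range interactions, subject to a diffusion of strength
$D$. For a fixed number of oscillators, the threshold for the correspondence
between the Lindblad and Fokker--Planck evolutions is known to be
$D\sim\hbar^{4/3}$, but the known error bounds diverge with the volume.

For local observables, stable harmonic couplings and initial states of variance
at least $D$, we bound the error by $\hbar^{2}D^{-3/2}(1+t)^{d/2}$, uniformly in
the volume and up to an arbitrarily small power of $\hbar$. When each site
carries a torus, the correspondence holds for all times as soon as $D$ exceeds
$\hbar^{4/(d+3)}$ by a power of $\hbar$. Both exponents are optimal: below this
threshold we construct a driven lattice for which a fixed one-site observable
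deviates by order one at the time $(D^{3}/\hbar^{4})^{1/d}$.
\end{abstract}

\maketitle

\section{Introduction}

An isolated quantum system with unstable classical dynamics follows its classical
limit until the Ehrenfest time, which is of order $\ln(\hbar^{-1})$ \cite{BZ,BR}.
It has long been argued that a weak coupling to an environment removes this
restriction, and accounts for the classical behavior of macroscopic bodies
\cite{JZ,ZP,HSZ,TMD}. In the Markovian description, the question is whether a
Lindblad equation stays close to the associated Fokker--Planck equation when
$\hbar$ and the diffusion constant $D$ are both small.

For a fixed number $n$ of degrees of freedom this is now well understood.
Hern\'andez, Ranard and Riedel \cite{HRR1,HRR2} proved the correspondence up to
times polynomial in $\hbar^{-1}$ when $D\gg\hbar^{4/3}$. For Schr\"odinger
Hamiltonians and nondegenerate noise, their error is of order
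\begin{equation}\label{e:HRR}
n^{3/2}\;t\;\max\big(\hbar^{2}D^{-3/2},\,\hbar^{1/2}\big).
\end{equation}
They later showed that the exponent $4/3$ cannot be improved \cite{HRR3}.
Galkowski and Zworski \cite{GZ} obtained estimates in the Hilbert--Schmidt norm,
Li \cite{Li} in the trace norm, and Smith \cite{Sm} treated subelliptic noise.

These results leave open the case of an extended system, where $n$ is arbitrarily
large at fixed $\hbar$ and one measures local observables. The present paper
deals with this case, for lattices in dimension $d\geq1$. By the \emph{breaking
time} we mean the time until which local quantum and classical expectations are
close, for all Hamiltonians in a given bounded class and in all volumes. For
lattices of tori we find two r\'egimes above $\hbar^{4/3}$, which we describe up
to arbitrarily small powers of $\hbar$.

\emph{Finite breaking time}, $\hbar^{4/3}\ll D\ll\hbar^{4/(d+3)}$. The breaking
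time is
\[
t_b=\big(D^{3}/\hbar^{4}\big)^{1/d}.
\]

\emph{Permanent correspondence}, $D\gg\hbar^{4/(d+3)}$. The two evolutions agree
uniformly in time and in the volume.

The positive statements are contained in Theorem~\ref{t:local}, and their
optimality in Theorem~\ref{t:sharp}. The correspondence up to $t_b$ also holds
for anharmonic crystals, Frenkel--Kontorova chains and arrays of rotors, even if
the environment only monitors the positions. No assumption is made on the ergodic
properties of the classical motion. For comparison, inserting the volume
$n\sim t^d$ of the light cone into \eqref{e:HRR} gives at best the time
$(D^3/\hbar^4)^{1/(3d+2)}$.

The exponents can be guessed as follows. The first quantum correction to the
Liouville equation has the form $\hbar^2\pa^3$, and the noise smooths densities
on the scale $\sqrt D$. Each oscillator therefore acquires a quantum bias of
relative size $\eta=\hbar^2D^{-3/2}$. Biases at different sites add up in
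quadrature. They do not accumulate in time, because structure on the scale
$\sqrt D$ produces entropy, and only a logarithmic amount of entropy per site is
available. A local observable sees $t^d$ sites, so its error should be
$\eta\,t^{d/2}$, which is of order one at $t_b$. A lattice of tori reaches
equilibrium at the time $1/D$, and the threshold is given by $t_b=1/D$.

The difficulty in proving this is that the Wigner function is not positive, and
that the usual estimates relating symbols to operators deteriorate exponentially
with $n$. In Section~\ref{s:finite} we compare the Wigner function $W$ with the
classical density $f$ through the quantity
\[
\int\Big(1+\Big(\frac{W-f}{f}\Big)^2\Big)f^{1+\ep},
\]
where $\ep$ is slightly larger than $\eta^2$. After a negligible modification of
the dynamics, this quantity is almost nonincreasing. The distance between $W$ and
$f$ is then controlled by the growth of a R\'enyi entropy of $f$. This replaces
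the factor $n^{3/2}t$ in \eqref{e:HRR} by $n^{1/2}$ (Theorem~\ref{t:finite}).

In Section~\ref{s:infinite} we pass to arbitrary volumes with a Lieb--Robinson
bound \cite{LR,NRSS}. To reach all times we compare the breaking time with the
relaxation time, as was done for a single noisy quantum map in \cite{FNW}. We
then construct the optimal example. Its first step, a cubic pulse between two
squeezings, follows the idea of \cite{HRR3}; the lattice is then used to add up
the resulting biases. The technical estimates are proven in the appendices.

Let us finally mention the relation with the physics literature on open many-body
systems. There, replacing the Lindblad equation by the Fokker--Planck equation is
called the \emph{truncated Wigner approximation} \cite{Pol}. It is widely used in
simulations, and quantifying its error is a recognized difficulty \cite{GCA}. For
the models considered here, Theorem~\ref{t:local} provides such an error bound in
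the thermodynamic limit.

\section{Setup and notation}\label{s:setup}

We take $0<\hbar\le1/3$, $0<D\leq1$, and write $L=\ln(\hbar^{-1})$. The Euclidean
and $\ell^1$ norms are $|\cdot|$ and $|\cdot|_1$. Constants $C,c>0$ may depend on
$d$, on the numbers $R$, $K_m$ introduced below and on the exponents $\delta,M$
in the statements. They never depend on $\hbar$, $D$, the time or the volume.

\subsection{Observables and Hamiltonians}

Let $\Omega\subset\Z^d$ be a set of $n$ sites. A point of the phase space
$\R^{2n}$ is $z=(q_x,p_x)_{x\in\Omega}$, and its coordinates are also written
$z_j$. The operators $\hat z_j$ act on $L^2(\R^n)$, with
$[\hat q_x,\hat p_x]=i\hbar$. For an observable
$a(z)=\int e^{i\xi\cdot z}\,d\nu(\xi)$ we use the Weyl quantization
$\Op(a)=\int e^{i\xi\cdot\hat z}\,d\nu(\xi)$ and the norms
\[
[a]_m=\int(1+|\xi|_1)^m\,d|\nu|(\xi),\qquad
\|a\|_*=\max\big(\|a\|_\infty,\|\Op(a)\|\big)\leq[a]_0 .
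\]

Our Hamiltonians have the form
\[
H(t)=\sum_{x\in\Omega}h_x(t),\qquad h_x=Q_x+V_x,\qquad
V_x=\int e^{i\xi\cdot z}\,d\mu_x(\xi).
\]
The real functions $Q_x$, $V_x$ depend only on the sites within distance $R$ of
$x$. The first is a polynomial of degree at most two with coefficients bounded by
$K_0$, and the second satisfies $[V_x]_m\leq K_m$ for all $m$. Anharmonic terms
of this type were used in \cite{NRSS}; they include all smooth periodic functions
and all Schwartz functions. Within these bounds $H$ may depend on $\hbar$ and
$D$. It is piecewise constant in time, and no estimate depends on the number of
pieces. We say that $H$ is
\begin{itemize}
\item \emph{kinetic} if $h_x=p_x^2/2+U_x(t,q)$ for all $x$;
\item \emph{stable} if all $Q_x$ vanish, or if $H$ is kinetic and each
$Q_x-p_x^2/2$ is a time-independent nonnegative quadratic form;
\item \emph{toral} if all $Q_x$ vanish and all $V_x$ are $2\pi$-periodic in each
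variable.
\end{itemize}
Stability concerns only the harmonic part, and is compatible with chaotic
motion. We set $\Gamma(t)=1$ if $H$ is stable, and $\Gamma(t)=1+t$ otherwise.

\subsection{Noisy evolutions}

The noise acts on a set $\cJ$ of coordinates. Either $\cJ$ contains all of them
(\emph{isotropic} noise), or $H$ is kinetic and $\cJ$ consists of the momenta. We
write $\nabla_{\!\cJ}$, $\Delta_\cJ$ for the corresponding gradient and
Laplacian. On operators we set $\pa_{q_x}=\frac i\hbar[\hat p_x,\cdot\,]$ and
$\pa_{p_x}=-\frac i\hbar[\hat q_x,\cdot\,]$. The quantum state and the classical
density evolve by
\begin{align}
\pa_t\rho&=-\frac i\hbar[\Op(H),\rho]+D\sum_{j\in\cJ}\pa_j^2\rho,\label{e:Lind}\\
\pa_tf&=-b\cdot\nabla f+D\Delta_\cJ f,\qquad
b=J\nabla H=(\pa_pH,-\pa_qH).\label{e:FP}
\end{align}
Equation \eqref{e:Lind} is a bounded Hamiltonian perturbation of a Gaussian
evolution, and is solved by a Dyson series. It contracts the trace norm, and its
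dual contracts the operator norm.

The Wigner function $W$ of $\rho$ satisfies $\Tr(\rho\Op(a))=\int aW$. It solves
\begin{equation}\label{e:Wig}
\pa_tW=-b\cdot\nabla W+D\Delta_\cJ W+\cR W,\qquad
\cR W=-i\sum_x\int|\xi|_1\,e^{i\xi\cdot z}\,R_{\ell,e}W\;d\mu_x(\xi),
\end{equation}
where $e=J\xi/|\xi|_1$, $\ell=\hbar|\xi|_1/2$ and
\[
R_{\ell,e}W(z)=\frac{W(z+\ell e)-W(z-\ell e)}{2\ell}-\pa_eW(z).
\]
Notice that $e$ only involves coordinates in $\cJ$, and that $e^{i\xi\cdot z}$ is
constant in the direction $e$.

\subsection{Initial states and the error}\label{s:states}

For $\hbar/2\leq v\leq1$, the Gaussian density with center $\zeta\in\R^{2n}$ and
covariance $vI$ is the Wigner function of a quantum state. A \emph{state of
variance $v$} is a mixture of these states over an arbitrary distribution of
$\zeta$. We always start \eqref{e:Lind} from such a state and \eqref{e:FP} from
its Wigner function. We study
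\[
\Err_t(a)=\Big|\Tr\big(\rho_t\Op(a)\big)-\int a\,f_t\Big|\leq2\|a\|_*
\]
in terms of the parameter
\[
\eta=\frac{\hbar^2}{D\sqrt\sigma}\geq\hbar^2,\qquad\sigma=\min(v,D).
\]

The main case is $v\geq D$, where $\eta=\hbar^2D^{-3/2}$. If $D\leq\hbar/2$, it
includes all mixtures of coherent states. If $D\geq\hbar/2$, it includes
\emph{any} quantum state which has first been exposed to isotropic noise alone
for a unit time. Indeed, this convolves the Wigner function with a Gaussian of
variance $2D\geq\hbar/2+D$, and the variance $\hbar/2$ already turns it into the
positive Husimi function.

\section{Correspondence in a finite volume}\label{s:finite}

We first consider observables which may involve all the sites.

\begin{thm}\label{t:finite}
For any $\delta,M>0$ there is $C>0$ such that, for every observable $a$ and all
$0\leq t\leq\hbar^{-M}$,
\[
\Err_t(a)\leq C\,\hbar^{-\delta}\,\eta\,\sqrt{n\,\Gamma(t)}\;\|a\|_* .
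\]
\end{thm}

\noindent\textbf{Proof of Theorem \ref{t:finite}.}
We first modify both evolutions so that $f$ becomes smooth relative to its own
size. We then estimate the remainder $\cR$ along lines, and absorb it in the
dissipation of a suitable functional.

It is enough to take $\delta\leq1/20$ and $\hbar$ small, and to prove the bound
with $3\delta$ in place of $\delta$. By linearity we may start from a single
Gaussian with center $\zeta$. Set
\begin{equation}\label{e:param}
\Lambda=\hbar^{-\delta}\sigma^{-1/2},\qquad\ep=\hbar^{-4\delta}\eta^2,\qquad
\tau=\hbar^{M+10}.
\end{equation}
The bound is trivial unless
\begin{equation}\label{e:small}
\ep\,n\,\Gamma(t)\leq\hbar^{\delta},
\end{equation}
which we assume. Then $\eta\le1$, so that $D\geq\hbar^{4/3}$ and
$\Lambda\leq\hbar^{-3/4}$. Moreover $n\leq\hbar^{-4}$.

\subsection{Regularization of the dynamics}

We restrict each measure $\mu_x$ to $\{|\xi|_1\leq\hbar^{-1/4}\}$. This changes
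$V_x$ by $O(\hbar^\infty)$ in the norm $[\,\cdot\,]_1$. Since $n$, $t$ and
$D^{-1}$ are bounded by powers of $\hbar^{-1}$, Duhamel's formula shows that
$\rho_t$ changes by $O(\hbar^\infty)$ in trace norm. The same holds for $f_t$ in
$L^1$, by Girsanov's theorem and Pinsker's inequality, because the drift only
changes in the directions of $\cJ$. From now on, $\ell\leq\Lambda^{-1}$ in
\eqref{e:Wig}.

Next we add rare random jumps. Let $\chi(y)=(\pi\cosh y)^{-1}$,
$\theta=\hbar^{M+7}$, and
\[
\cM=\prod_j\cM_j,\qquad\cM_jf=(1-\theta)f+\theta\,\chi*_jf,
\]
where $*_j$ is the convolution in $z_j$. We apply $\cM$ to both $f$ and $W$ at
the times $0,1,2,\dots$. Being an average of translations, $\cM$ is both a Markov
operator and a quantum channel. The probability that a jump occurs up to time $t$
is at most $2n\theta(t+1)\leq4\hbar^3$.

Together the two modifications change $\Err_t(a)$ by $O(\hbar^3)\|a\|_*$. It thus
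suffices to bound $\|W_t-f_t\|_{L^1}$ for the modified evolutions. The jumps
thicken the Gaussian tails of $f$, which gives the following estimate (proven in
Appendix~\ref{a:pointwise}).

\begin{prop}\label{p:pointwise}
At all times and for all vectors with $|e|_1\leq1$, the modified classical
density satisfies
\begin{equation}\label{e:pointwise}
|\pa_ef|\leq\Lambda f,\qquad|\pa_e^mf|\leq C_m\Lambda^mf\quad(m\geq2).
\end{equation}
\end{prop}

We write
\[
W=(1+r)f,\qquad u=\ln f,\qquad F=f^{1+\ep}.
\]
On bounded time intervals, $r$ and its derivatives are bounded, with bounds which
may depend on all parameters. To see this, let $P(s',s)$ be the propagator of
\eqref{e:FP} without the terms $V_x$. By \eqref{e:pointwise} these terms act on
$f$ as a bounded potential, so $P(s',s)f_s$ is bounded by a multiple of $f_{s'}$.
In the equation for $W$ they act by bounded translations and multiplications.
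Hence the Dyson series for $W$ converges in the norms
$\max_{|\alpha|\le m}\sup|\pa^\alpha W|/f$. Since $f$ is bounded and has a finite
first moment, the integrations by parts below are justified.

\subsection{The quantum remainder along a line}

The operator $R_{\ell,e}$ behaves like $\ell^2\pa_e^3/6$, whereas the noise only
controls one derivative of $r$ and of $u$. The next lemma (proven in
Appendix~\ref{a:line}) closes this gap, using the antisymmetry of $R_{\ell,e}$
and interpolation. On the real line we write $R_\ell=R_{\ell,1}$.

\begin{lem}\label{l:line}
Let $f>0$ be a function on $\R$ which satisfies \eqref{e:pointwise}, with
$F=f^{1+\ep}$ integrable, and let $u=\ln f$. Let $r$ be real and bounded together
with its derivatives. Then for $0<\ell\leq\Lambda^{-1}$,
\[
\Big|\int f^\ep\,r\,R_\ell\big((1+r)f\big)\Big|\leq
\frac{C\ell^2\Lambda}{\sqrt{\hbar^\delta\ep}}
\int\Big[r'^2+(1+r^2)\big(\ep u'^2+\tau\Lambda^2\big)\Big]F .
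\]
\end{lem}

For each $\xi$ in \eqref{e:Wig} we apply the lemma on almost every line parallel
to $e$, where $e^{i\xi\cdot z}$ is constant. We then integrate over the lines and
over $\xi$, using $\int|\xi|_1^3\,d|\mu_x|\leq K_3$. The square $(\pa_er)^2$ is
at most the sum of $(\pa_jr)^2$ over the coordinates $j\in\cJ$ within distance
$R$ of $x$, and likewise for $u$. Each coordinate occurs for a bounded number of
sites $x$. By \eqref{e:param} we have
$\hbar^2\Lambda(\hbar^\delta\ep)^{-1/2}=\hbar^{\delta/2}D$, so that
\begin{equation}\label{e:remainder}
\Big|\int f^\ep\,r\,\cR W\Big|\leq C\hbar^{\delta/2}D\int
\Big[|\nabla_{\!\cJ}r|^2+(1+r^2)\big(\ep|\nabla_{\!\cJ}u|^2+n\tau\Lambda^2\big)\Big]F .
\end{equation}

\subsection{An almost monotone functional}

\begin{prop}\label{p:mono}
The quantity $\Psi=\int(1+r^2)F$ satisfies $\Psi(t)\leq e^{\ep n}\,\Psi(0)$.
\end{prop}

\noindent\textbf{Proof.}
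Introduce the operator
\[
\cA=\pa_t+b\cdot\nabla-D\Delta_\cJ-2D\,\nabla_{\!\cJ}u\cdot\nabla_{\!\cJ}.
\]
Between integer times, any function $g$ satisfies
$(\pa_t+b\cdot\nabla-D\Delta_\cJ)(gf)=f\cA g$. As $b$ is divergence free, this
gives $\frac d{dt}\int gf=\int f\cA g$. We have $\cA r=f^{-1}\cR W$ and
$\cA u=-D|\nabla_{\!\cJ}u|^2$. The chain rule for $g=(1+r^2)e^{\ep u}$ yields
\[
\frac{d\Psi}{dt}=2\int f^\ep r\,\cR W-D\int\Big[2|\nabla_{\!\cJ}r|^2
+4\ep r\,\nabla_{\!\cJ}r\cdot\nabla_{\!\cJ}u
+(\ep+\ep^2)(1+r^2)|\nabla_{\!\cJ}u|^2\Big]F .
\]
The middle term in the bracket is at most
$|\nabla_{\!\cJ}r|^2+4\ep^2r^2|\nabla_{\!\cJ}u|^2$ in absolute value. Since
$\ep\leq1/6$, the bracket is at least
$|\nabla_{\!\cJ}r|^2+\frac\ep2(1+r^2)|\nabla_{\!\cJ}u|^2$. For small $\hbar$ this
absorbs the gradient terms in \eqref{e:remainder}, and leaves
$d\Psi/dt\leq n\tau\Lambda^2\Psi$.

The integrand of $\Psi$ equals $f^{1+\ep}+(W-f)^2f^{\ep-1}$, which is a convex
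function of $(W,f)\in\R\times(0,\infty)$. By Jensen's inequality, $\cM$ does not
increase $\Psi$. We conclude by noting that $\tau\Lambda^2t\leq\hbar^8\leq\ep$.
\qed

\medskip
\noindent\textbf{End of the proof of the Theorem.}
Apply the Cauchy--Schwarz inequality to $\int f=1$ and to $\int|r|f$, and add the
squares. This gives
\begin{equation}\label{e:CS}
1+\|W_t-f_t\|_{L^1}^2\leq\Psi(t)\int f_t^{1-\ep}.
\end{equation}
Initially $r=0$ and $f\leq(2\pi v)^{-n}$, so $\Psi(0)\leq\hbar^{-\ep n}$.

To bound the last integral, let $\zeta_t$ be the trajectory of $\zeta$ under the
Hamiltonian $\sum Q_x$, and let $S(t,s)$ be the differential of this flow. Its
norm is at most $e^{Ct}$ in general, and at most $C(1+t)$ if $H$ is stable. We
solve the stochastic equation associated with \eqref{e:FP} by variation of
constants. The initial fluctuation, the anharmonic force, the noise and the jumps
each contribute a vector of expected length at most
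$C\sqrt n\,(1+t)\sup_s\|S(t,s)\|$. With $m=2n$, we get
\[
\int|z-\zeta_t|_1\,f_t\leq mB,\qquad 0\le\ln B\leq CL\,\Gamma(t).
\]
Let $\omega=1+\ep|z-\zeta_t|_1/B$ and $k=(1-\ep)/\ep$. Then
$\int\omega f_t\leq1+\ep m$, and by \eqref{e:small},
\[
\int\omega^{-k}=\frac{(2B/\ep)^m}{(k-1)\cdots(k-m)}\leq(4B)^m .
\]
H\"older's inequality gives
$\int f_t^{1-\ep}\leq(\int\omega f_t)^{1-\ep}(\int\omega^{-k})^\ep\leq(4eB)^{\ep m}$.
Inserting these bounds and Proposition~\ref{p:mono} in \eqref{e:CS}, and using
\eqref{e:small} again, we find
\[
\|W_t-f_t\|_{L^1}^2\leq e^{C\ep nL\Gamma(t)}-1\leq C\ep nL\,\Gamma(t)
\leq C\hbar^{-6\delta}\eta^2\,n\,\Gamma(t).
\]
This is the announced estimate. \qed

\section{Correspondence in the thermodynamic limit}\label{s:infinite}

We now look for estimates which do not depend on $\Omega$. Given $M>0$, we call
an observable $a$ \emph{local} if it depends only on the sites in a ball $X$ of
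radius $R$, and
\[
\|a\|_*\leq1,\qquad[a]_1\leq\hbar^{-M}.
\]
Such an observable may resolve scales much finer than $\hbar$. Unless all $Q_x$
vanish, we also assume that $\Tr(\rho_0\hat z_j^2)\leq\hbar^{-M}$ for all $j$.

\subsection{Estimates uniform in the volume}

\begin{thm}\label{t:local}
For any $\delta,M>0$ there is $C>0$ such that the following holds for every
finite $\Omega\subset\Z^d$ and every local observable $a$.

I) For all $t\geq0$,
\[
\Err_t(a)\leq C\,\hbar^{-\delta}\,\eta\,(1+t)^{d/2}\,\Gamma(t)^{1/2}.
\]

II) If $H$ is toral, the noise is isotropic and $a$ is $2\pi$-periodic, then
\[
\sup_{t\geq0}\,\Err_t(a)\leq C\,\hbar^{-\delta}\,\eta\,D^{-d/2}.
\]
\end{thm}

\noindent\textbf{Proof of Theorem \ref{t:local}.}
For $R'>0$, let $H'$ be obtained from $H$ by deleting the terms $h_x$ with
$\dist(x,X)>R'$. If $H$ is kinetic we keep all the terms $p_x^2/2$. Under $H'$,
the sites within distance $R'+R$ of $X$ evolve independently of the others. Their
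Hamiltonian is kinetic, stable or toral whenever $H$ is, and their initial state
has variance $v$. We use two facts, proven in Appendix~\ref{a:B}.

\begin{prop}\label{p:cone}
Let $0\le t_0\leq t$, and assume that $t_0=0$ or that all $Q_x$ vanish. If
$R'=C_1(t-t_0+L)$ with $C_1$ large enough, then replacing $H$ by $H'$ during
$[t_0,t]$ changes the quantum and classical expectations of $a$ at time $t$ by at
most $C\hbar^2$.
\end{prop}

\begin{prop}\label{p:relax}
In the situation of statement II), assume $D\geq\hbar^{4/3}$, and let $T=C_2L/D$
with $C_2$ large enough. For $t\geq T$, the quantum and classical expectations of
$a$ are both within $C\hbar^2$ of its average $\bar a$ over the torus.
\end{prop}

Since $\eta\geq\hbar^2$, statement \emph{I)} is trivial for $t\geq\hbar^{-4}$.
For smaller times, Proposition~\ref{p:cone} with $t_0=0$ reduces the problem to
at most $C(t+L)^d$ sites. We apply Theorem~\ref{t:finite} with $\delta/2$, and
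absorb the powers of $L$ in $\hbar^{-\delta/2}$.

Statement \emph{II)} is trivial if $D<\hbar^{4/3}$. Otherwise it follows from
\emph{I)}, again with $\delta/2$, when $t\leq T$, and from
Proposition~\ref{p:relax} when $t\geq T$. \qed

\subsection{Breakdown of the correspondence}

The next result shows that the exponents in Theorem~\ref{t:local} are attained.

\begin{thm}\label{t:sharp}
Let $d\geq1$. There are constants $K_m$ with the following property. Let
$\delta>0$, let $\hbar$ be small enough, and assume
\[
\hbar^{4/3}\leq D\leq\hbar^{\frac4{d+3}+\delta}.
\]
Take isotropic noise, and start from the centered Gaussian state of variance
$v=\max(\hbar/2,D)$. Then there exist a cube $\Omega$, a site $o\in\Omega$, a
toral Hamiltonian with $R=1$ and a time
$t\leq\hbar^{-\delta}(D^3/\hbar^4)^{1/d}$ such that
\[
\Tr(\rho_t\sin\hat q_o)=1+O(\hbar^{\delta/8}),\qquad
\int f_t\,\sin q_o=O(\hbar^{\delta/8}).
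\]
\end{thm}

The two theorems give the r\'egimes announced in the Introduction.

\begin{cor}\label{c:regimes}
Let $D=\hbar^\alpha$ and $\hbar\to0$. Consider toral Hamiltonians with isotropic
noise, states of variance $v\geq D$ and periodic local observables.

i) If $0\leq\alpha<\frac4{d+3}$, the error tends to zero uniformly in the time
and in the volume.

ii) If $\frac4{d+3}<\alpha<\frac43$, let $t_b=\hbar^{-(4-3\alpha)/d}$. For any
$\delta>0$, the error tends to zero for $t\leq\hbar^{\delta}t_b$, uniformly in
the volume. For suitable systems it tends to one at a time
$t\le\hbar^{-\delta}t_b$.
\end{cor}

\begin{rem}
Optimality is meant over the class of Hamiltonians. The example is driven and
depends on $\hbar$ and $D$, and a given autonomous lattice may remain classical
for longer. We do not claim optimality within the kinetic class, nor when $v<D$.
For coherent initial states, Theorem~\ref{t:local} gives the conclusion of
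\emph{i)} when $\alpha<3/(d+2)$, which is the full range if $d=1$.
\end{rem}

\noindent\textbf{Proof of Theorem \ref{t:sharp}.}
Here $\eta=\hbar^2D^{-3/2}\leq1$. Set
\[
\kappa=\hbar^{\delta/8},\qquad N=\big\lceil(\kappa\eta)^{-2/d}\big\rceil,\qquad
\Omega=\{1,\dots,N\}^d,\qquad n=N^d .
\]
The assumption on $D$ gives
\begin{equation}\label{e:sizes}
1\leq\kappa\eta\sqrt n\leq2^{d/2},\qquad
DN\leq2\kappa^{-2}\big(D^{d+3}\hbar^{-4}\big)^{1/d}\leq2\kappa^6 .
\end{equation}
We first use polynomial Hamiltonians, for which the equations of motion can be
solved explicitly, and make them periodic at the end. Brackets $\la\cdot\ra$
denote expectations. For a random variable or a self-adjoint operator $Y$, we
write $Y=O(y)$ if $\la Y^{2k}\ra\leq C_ky^{2k}$ for all $k$.

\medskip
\emph{Creation of a bias.} All sites go independently through four stages.

(a) Apply $qp$ for the time $\frac12\ln(v/D)$. The quantum and classical states
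remain the same centered Gaussian. At the end, $\la p^2\ra\leq2D$ and
$\la q^2\ra\leq2v^2/D\leq2\sqrt D$.

(b) Apply $q^3/3-m_1q$ for a unit time, so that $\dot p=m_1-q^2$ up to the noise.
We take for $m_1=O(\sqrt D)$ the time average of $\la q^2\ra$ during this stage.
At the end, $\la p\ra=0$ and $p=O(\sqrt D)$. In this stage the Wigner equation
differs from \eqref{e:FP} by the single term $-\frac{\hbar^2}{12}\pa_p^3W$, which
commutes with all the others. Hence $W=\exp(-\frac{\hbar^2}{12}\pa_p^3)f$ at the
end. The moments of order at most two agree, while
\[
\la p^3\ra_{\rm qu}-\la p^3\ra_{\rm cl}=\hbar^2/2 .
\]

(c) Apply $-qp$ for the time $\ln(\kappa/\sqrt D)$. At the end, $p=O(\kappa)$ and
$q=O(\sqrt D)=O(\kappa^3)$, and both are centered. The third moments of $p$ now
differ by $\kappa^3\eta/2$.

(d) Apply $p^4/4-m_2p$ for a unit time, with
$m_2=\la p^3\ra_{\rm cl}=O(\kappa^3)$. Then $\dot q=p^3-m_2$ up to the noise, and
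$\la p^3\ra$ is constant because $\la p\ra=0$. At the end,
\begin{equation}\label{e:bias}
q=O(\kappa^3),\quad p=O(\kappa),\quad\la p\ra=0,\quad
\la q\ra_{\rm cl}=0,\quad\la q\ra_{\rm qu}=\kappa^3\eta/2 .
\end{equation}

The size estimates hold in both theories. Indeed, \eqref{e:Lind} is the average
of unitary evolutions with Brownian displacements. In stages (b)--(d), the
Heisenberg operators $\hat q,\hat p$ are therefore polynomials of bounded degree
in $D^{-1/4}\hat q$ and $D^{-1/2}\hat p$ taken at the end of (a). Their
coefficients depend only on the later noise and have the stated sizes. All mixed
moments of these two normalized operators are bounded, by Wick's formula.

\medskip
\emph{Summation over the lattice.} For neighboring sites $x,y$, the Hamiltonian
$\phi\,(q_yp_x-q_xp_y)$ rotates both $(q_x,q_y)$ and $(p_x,p_y)$ by the angle
$\phi$ in unit time. With $\phi=\arctan\sqrt k$, it replaces $q_x$ by
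$(q_x+\sqrt k\,q_y)/\sqrt{k+1}$. Thus $N-1$ successive rotations along a row
bring the normalized sum of the row to its last site. We treat all parallel rows
at once, and repeat this on the last sites in each of the other directions. After
the time $d(N-1)$, a corner $o$ carries $n^{-1/2}\sum_xq_x$.

At any moment of this process, each coordinate is a combination of the $n$
independent copies of $q$ (or of $p$) in \eqref{e:bias}, with a coefficient
vector of unit length. To this is added an independent centered Gaussian of
variance at most $2dND=O(\kappa^6)$. The copies commute, so the usual moment
inequalities for sums of independent variables apply. The positions have means
$O(\kappa^2)$ and fluctuations $O(\kappa^3)$, and the momenta are $O(\kappa)$. At
the end, by \eqref{e:sizes},
\[
\la q_o\ra_{\rm cl}=0,\qquad
\la q_o\ra_{\rm qu}=m_3:=\sqrt n\,\kappa^3\eta/2\geq\kappa^2/2 .
\]

Finally we apply $q_op_o$ for the time $\ln(\pi/(2m_3))$. Then $q_o=O(\kappa)$ in
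the classical system, and $\hat q_o-\pi/2=O(\kappa)$ in the quantum one. This
gives the required expectations. The total time is at most
$CL+dN\leq\hbar^{-\delta}\eta^{-2/d}$, as stated.

\medskip
\emph{Periodization.} Fix a smooth real $2\pi$-periodic function $\beta$ with
$\beta(y)=y$ on $[-2,2]$. In all the above operators we replace $\hat z_j$ by
$\beta(\hat z_j)$, using the symmetrized product for $qp$. The Weyl symbol of
this product is
\[
\sum_{k,l\in\Z}\hat\beta_k\hat\beta_l\cos(\hbar kl/2)\,e^{i(kq+lp)} .
\]
Expanding the cosine shows that it equals $qp+O(\hbar^\infty)$ in
$C^1([-2,2]^2)$. The other symbols are obtained by plain substitution. We get a
toral Hamiltonian with $R=1$ and absolute bounds $K_m$.

It remains to see that this changes the final states by $O(\hbar^\infty)$.
Throughout the polynomial evolutions, each coordinate has its mean in
$[-\pi/2,\pi/2]$ and fluctuations $O(\kappa)$. Hence
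$\la w(z_j)^2\ra=O(\hbar^\infty)$ for any polynomially bounded $w$ vanishing on
$[-2,2]$. In the classical case, the difference of the two drifts thus has mean
square $O(\hbar^\infty)$. Girsanov's theorem and Pinsker's inequality give the
claim, since $n$, $t$ and $D^{-1}$ are bounded by powers of $\hbar^{-1}$.

In the quantum case, the difference $Y$ of the two Hamiltonians is a sum of
$O(n)$ terms of the forms $w(\hat z_j)$, $\beta(\hat z_k)w(\hat z_j)$ and
$w(\hat z_j)\hat z_k$. For the last form we write
\[
\la\hat z_kw^2\hat z_k\ra=\la w^2\hat z_k^2\ra+\la[\hat z_k,w^2]\,\hat z_k\ra ,
\]
where the commutator is $0$ or $\pm i\hbar(w^2)'(\hat z_j)$, and use the
Cauchy--Schwarz inequality. We obtain $\la Y^2\ra=O(\hbar^\infty)$. The trace
norm of $[Y,\rho]$ is at most $2\la Y^2\ra^{1/2}$, and Duhamel's formula
concludes the proof. \qed

\appendix

\section{Estimates in a finite volume}

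\subsection{Proof of Proposition \ref{p:pointwise}}\label{a:pointwise}

Let $\cN_m(f)$ be the supremum of $|\pa_e^mf|/f$ over $z$ and $|e|_1\leq1$. By
polarization, it also controls mixed derivatives. We write $f_{k-}$ and $f_k$ for
the density before and after applying $\cM$ at the integer time $k$.

The interaction has finite range, so each derivative of $b$ of order $m\geq1$ is
a multilinear map $(\ell^1)^m\to\ell^1$ of norm at most $C_m$. For
$k\leq t\le k+1$, before the next jump, we have $f_t(z)=\E f_k(Z_{t-k})$, where
\[
dZ_s=-b(t-s,Z_s)\,ds+\sqrt{2D}\,d\mathsf B_s,\qquad Z_0=z,
\]
and $\mathsf B$ is a Brownian motion in the coordinates $\cJ$. Gronwall's lemma
gives $|\pa_e^mZ_s|_1\leq C_m$ for $s\leq1$. Consequently
\begin{equation}\label{e:propag}
\cN_1(f_t)\leq C_0\,\cN_1(f_k),\qquad
\cN_m(f_t)\leq C_m\max_{1\le l\leq m}\cN_l(f_k).
\end{equation}
It suffices to prove, by induction on $k$ and with constants independent of $k$,
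\begin{equation}\label{e:induct}
\cN_1(f_k)\leq\Lambda/C_0,\qquad\cN_m(f_k)\leq C_m\Lambda^m .
\end{equation}

\emph{Initial time.} The density $f_0$ is a product of translates of
$g=(1-\theta)\gamma+\theta\chi*\gamma$, where $\gamma$ is the centered Gaussian
of variance $v$. We have $|(\chi*\gamma)^{(m)}|\leq C_m\,\chi*\gamma$ and
$\chi*\gamma\geq ce^{-|y|}$. For $y^2\leq C'vL$ we have
$|\gamma^{(m)}|\leq C_m(L/v)^{m/2}\gamma$. If $C'$ is large, the other values of
$y$ satisfy $|\gamma^{(m)}|\leq C_mv^{-m/2}\theta e^{-|y|}$. Hence
$\cN_m(f_0)\leq C_m(L/v)^{m/2}$, which implies \eqref{e:induct} for small
$\hbar$.

\emph{Smoothing by the noise.} Assume \eqref{e:induct} at time $k$, so that
$|\pa_j\ln f|\leq\Lambda$ on $[k,k+1)$. Take $t=k+1$. We use Bismut's method
\cite{Bi}, in the form adapted to kinetic equations in \cite{GW}. For
$e=(e_q,e_p)$ define
\[
e_q(s)=(1-s)^2\big((1+2s)e_q-se_p\big),\qquad e_p(s)=-\dot e_q(s),
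\]
so that $e(0)=e$ and $e(1)=0$. For real $y$, the process $Z_s+ye(s)$ starts at
$z+ye$ and ends at $Z_1$. It solves the equation of $Z$ with the additional drift
\[
c_s(y)=y\dot e(s)+b\big(t-s,Z_s+ye(s)\big)-b(t-s,Z_s).
\]
If $H$ is kinetic, the position components of $c$ vanish. In all cases $c$ thus
lies in the directions of $\cJ$. Moreover $c_s(0)=0$ and $|\pa_y^mc|_1\leq C_m$
for $m\ge1$. Girsanov's theorem gives
\[
\frac{f_{t-}(z+ye)}{f_{t-}(z)}=\E_*\,e^{\Theta(y)},\qquad
\Theta(y)=-\frac1{\sqrt{2D}}\int_0^1c\cdot d\mathsf B-\frac1{4D}\int_0^1|c|^2\,ds,
\]
where $\E_*$ refers to the probability with density $f_k(Z_1)/f_{t-}(z)$. This
density is the final value of the martingale $f_{t-s}(Z_s)/f_{t-}(z)$. Under the
new probability, $\mathsf B$ is therefore a Brownian motion with the drift
$\sqrt{2D}\,\nabla_{\!\cJ}\ln f_{t-s}(Z_s)$, whose components are bounded by
$\sqrt{2D}\,\Lambda$.

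Recall that $\Lambda\geq D^{-1/2}$. In every $L^l$ norm for $\E_*$, $l<\infty$,
it follows that $\Theta'(0)=O(\Lambda)$, and that
$\Theta^{(m)}(0)=O(D^{-1}+\Lambda)$ for $m\geq2$. Differentiating at $y=0$ we get
\begin{equation}\label{e:smooth}
\cN_m(f_{t-})\leq C_m\Lambda^m,\qquad
\pa_j^2\ln f_{t-}=\E_*\Theta''(0)+\operatorname{Var}_*\Theta'(0)\geq-K_*,
\end{equation}
where $K_*=C(D^{-1}+\Lambda)\ge1$, and $e$ is the $j$-th basis vector in the
second formula. These constants do not involve those of \eqref{e:induct} for
$m\geq2$.

\emph{Effect of the jumps.} Averaging over translations does not increase
$\cN_m$, so only the first bound in \eqref{e:induct} remains to be checked. Write
$f_{k+1}=\cM_jg$ with $g=\prod_{i\neq j}\cM_if_{t-}$, and restrict to a line in
the direction $j$. Mixtures of log-convex functions are log-convex, so
\eqref{e:smooth} implies $(\ln g)''\geq-K_*$. For the same reason,
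$U=\ln f_{k+1}$ satisfies $U''\geq-K_*$. The first inequality gives
\[
\tfrac12\big(g(y+s)+g(y-s)\big)\geq e^{-K_*s^2/2}g(y),
\]
whence $g\leq C\sqrt{K_*}\;\chi*g$. Therefore
\[
\theta\,\chi*g\leq f_{k+1}\leq C\sqrt{K_*}\;\chi*g .
\]
Since $\ln(\chi*g)$ is $1$-Lipschitz, $U$ varies by at most $CL$ on unit
intervals. Taking $s=\pm K_*^{-1/2}$ in $U(y+s)\geq U(y)+sU'(y)-K_*s^2/2$, we
find
\[
|U'|\leq CL\sqrt{K_*}\leq CL\,\hbar^{\delta/2}\Lambda\leq\Lambda/C_0
\]
for small $\hbar$. This closes the induction. \qed

\subsection{Proof of Lemma \ref{l:line}}\label{a:line}

Denote by $\cI$ the integral on the right-hand side of the statement. Set
$\varphi=f^\ep r$ and $G=f^{1-\ep}$. We have to bound
$\int\varphi R_\ell(\varphi G)+\int\varphi R_\ell f$. Observe that
\[
\int\varphi'^2G=\int(r'+\ep ru')^2F\leq2\cI,
\]
and that $f$, $F$, $G$ vary by bounded factors on intervals of length
$3/\Lambda$.

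A change of variables and an integration by parts give the identity
\[
2\int\varphi R_\ell(\varphi G)=\int\varphi^2R_\ell G
-\frac1{2\ell}\int\big(\varphi(s+\ell)-\varphi(s)\big)^2\big(G(s+\ell)-G(s)\big)\,ds .
\]
Since $|G'|\leq\Lambda G$, the last term is at most
$C\ell^2\Lambda\int\varphi'^2G\leq C\ell^2\Lambda\,\cI$ in absolute value.

By Taylor's formula, $R_\ell g=\ell^2(\psi*g)'''$, where
$\psi(s)=(\ell-|s|)_+^2/(4\ell^3)$ has integral $1/6$. The remaining terms are
thus
\[
\frac12\int\varphi^2R_\ell G+\int\varphi R_\ell f
=-\ell^2\int\varphi'\,\big(\varphi\;\psi*G''+\psi*f''\big).
\]
Partition $\R$ into intervals $I$ of length $1/\Lambda$, and let $I^*$ be the
union of $I$ and its two neighbors. Let $Y$ be equal on $I$ to
$\sup_{I^*}(|u''|+\Lambda|u'|)$. Then $|\psi*G''|\leq CYG$ and
$|\psi*f''|\leq CYf$. As $\varphi G=rf$ and $f^2=FG$, the last display is bounded
by
\[
C\ell^2\,\cI^{1/2}\Big(\int Y^2(1+r^2)F\Big)^{1/2}.
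\]
It remains to show that
\begin{equation}\label{e:Y}
\int Y^2(1+r^2)F\leq C\hbar^{-\delta}\ep^{-1}\Lambda^2\,\cI .
\end{equation}

The function $w(y)=u'(y/\Lambda)/\Lambda$ has all its derivatives bounded, by
\eqref{e:pointwise}. Comparing $w$ with its Taylor polynomials on intervals of
length $\lambda\leq1$, we obtain on any interval of length $3$
\[
\|w\|_{C^1}^2\leq C_m\big(\lambda^{-3}\|w\|_{L^2}^2+\lambda^{2m-2}\big).
\]
Take $\lambda=\hbar^{\delta/3}$, and $m$ so large that $\lambda^{2m-2}\leq\tau$.
On $I$ this gives
\[
Y^2\leq C\hbar^{-\delta}\Lambda^3\int_{I^*}u'(y)^2\,dy+C\tau\Lambda^4 .
\]
For $s\in I$ and $y\in I^*$ we have
$r(s)^2\leq2r(y)^2+6\Lambda^{-1}\int_{I^*}r'^2$. Using $|u'|\leq\Lambda$ in the
term which contains $r'$, we deduce
\[
\int_IY^2(1+r^2)F\leq C\hbar^{-\delta}\Lambda^2\int_{I^*}\big[r'^2+(1+r^2)u'^2\big]F
+C\tau\Lambda^4\int_I(1+r^2)F .
\]
Summing over $I$ proves \eqref{e:Y}. \qed

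\section{Locality and relaxation}\label{a:B}

\subsection{Proof of Proposition \ref{p:cone}}

We give the quantum argument; the classical one is the same, with Poisson
brackets and supremum norms. For $t_0\le s\leq t$, let $A(s)$ be the observable
$\Op(a)$ evolved back from time $t$ by the dual of \eqref{e:Lind}, with the
Hamiltonian $H'$. The Dyson series shows that its symbol has a finite norm
$[\,\cdot\,]_1$.

The derivative $\pa_jA$ solves the same equation as $A$, with the source
$\frac i\hbar[\Op(\pa_jH'),A]$. Since
$\|[e^{i\xi\cdot\hat z},A]\|\leq\|[\xi\cdot\hat z,A]\|$, the source has norm at
most $C\max_k\|\pa_kA\|$, where $k$ runs over the coordinates within distance
$2R$ of $j$. The evolution contracts the operator norm. Gronwall's lemma for
$\max_je^{\dist(j,X)}\|\pa_jA\|$ gives the Lieb--Robinson bound
\begin{equation}\label{e:LR}
\|\pa_jA(s)\|\leq[a]_1\,e^{C(t-s)-\dist(j,X)} .
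\end{equation}

By Duhamel's formula, the two expectations differ by
\[
\frac i\hbar\int_{t_0}^t\Tr\big(\rho_s\,[\Op(H-H'),A(s)]\big)\,ds .
\]
Only the sites with $R'<\dist(x,X)\leq R'+2R$ contribute. The terms $V_x$ are
bounded by \eqref{e:LR} as above. Each $Q_x$ produces a bounded number of
operators $\hat z_k\pa_jA$, $(\pa_jA)\hat z_k$ and $\pa_jA$. Their expectations
are at most $m(s)^{1/2}\|\pa_jA\|$, with
$m(s)=1+\max_k\Tr(\rho_s\hat z_k^2)$. These terms only occur when $t_0=0$. The
equations for the second moments then give
$m(s)\leq e^{Cs}m(0)\leq2e^{Cs}\hbar^{-M}$. In all, the difference is at most
$C(R')^d\,\hbar^{-2M}e^{C(t-t_0)-R'}$, which is $O(\hbar^2)$ for large $C_1$.
\qed

\subsection{Proof of Proposition \ref{p:relax}}

We may assume that $a$ is real. Proposition~\ref{p:cone} with $t_0=t-T$ reduces
the problem to $n'\leq CT^d$ sites. It is enough to show that $A=A(t-T)$
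satisfies $\|A-\bar a\|\leq C\hbar^2$. Again we only write the quantum case.

The operator $A$ belongs to the $C^*$-algebra generated by the
$e^{ik\cdot\hat z}$, $k\in\Z^{2n'}$. Translations act on this algebra through a
torus, and averaging over them defines a faithful trace $\tr$, with
$\tr\Op(a)=\bar a$. By a density we mean a smooth, positive, invertible element
$\varrho$ with $\tr\varrho=1$. We set $\Ent(\varrho)=\tr(\varrho\ln\varrho)$ and
write $\Ent(\cdot|\cdot)$ for the relative entropy. We use its monotonicity under
trace preserving completely positive maps, and Pinsker's inequality
$(\tr|\varrho-1|)^2\leq2\Ent(\varrho)$; see \cite{OP}.

We claim that densities evolving by \eqref{e:Lind} satisfy
\begin{equation}\label{e:ent}
\Ent(\varrho_T)\leq e^{-cDT}\Ent(\varrho_0).
\end{equation}
This is a known form of the logarithmic Sobolev inequality (see \cite{GJL,BGJ}),
and we include the short proof. The Hamiltonian does not change the entropy, so
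\[
\frac d{ds}\Ent(\varrho_s)=-D\sum_jI_j(\varrho_s),\qquad
I_j(\varrho)=-\tr(\pa_j^2\varrho\,\ln\varrho).
\]
Let $P^j_s=e^{s\pa_j^2}$, and let $E_j$ be the average over translations in
$z_j$. If $\varrho^y$ is the translate of $\varrho$ by $y$ in this variable, then
$I_j(\varrho)=\lim_{y\to0}2y^{-2}\Ent(\varrho^y|\varrho)$. By monotonicity,
$I_j(P_s^j\varrho)\leq I_j(\varrho)$. The heat kernel of the circle at time one
is bounded below, so $P^j_1=cE_j+(1-c)P'$, where $P'$ is an average of
translations. By convexity,
\[
c\,\Ent(\varrho|E_j\varrho)=c\big(\Ent(\varrho)-\Ent(E_j\varrho)\big)
\leq\Ent(\varrho)-\Ent(P_1^j\varrho)\leq I_j(\varrho).
\]
With $E_{<j}=\prod_{i<j}E_i$, a telescoping sum and monotonicity give
\[
\Ent(\varrho)=\sum_j\Ent\big(E_{<j}\varrho\,|\,E_{<j}E_j\varrho\big)
\leq\sum_j\Ent(\varrho|E_j\varrho).
\]
This proves \eqref{e:ent}.

Let $P_s=\prod_jP_s^j$. Since $T\geq L$, the bound \eqref{e:LR} shows that
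\[
\|A-P_sA\|\leq\sqrt{2s}\,\sum_j\|\pa_jA\|\leq\hbar^2
\]
for $s=e^{-C_3T}$, with $C_3$ large and independent of $C_2\geq1$. For any
density $\varrho$, the upper bound on the heat kernel gives
$\varrho_0:=P_s\varrho\leq(C/s)^{n'}$. Hence $\Ent(\varrho_0)\leq CT^{d+1}$. We
evolve $\varrho_0$ over the interval $[t-T,t]$ and obtain
\[
\big|\tr\big(\varrho\,(P_sA-\bar a)\big)\big|
=\big|\tr\big((\varrho_T-1)\Op(a)\big)\big|
\leq\big(CT^{d+1}e^{-cDT}\big)^{1/2}.
\]
As $D\geq\hbar^{4/3}$ and $DT=C_2L$, this is $O(\hbar^2)$ for large $C_2$. The
supremum of the left-hand side over all densities is $\|P_sA-\bar a\|$, and the
proposition follows. \qed

\end{document}
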